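\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Reactive Hall response with more than one gapless mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $R_H=-D^{-1}\partial D/\partial n$ between the Hall constant
and the Drude weight of a clean conductor is shown to fail, in general, when
several modes are gapless, and its replacement is derived. For weakly coupled
Luttinger liquids we obtain $R_H$ at any $\omega/T$, nonperturbatively in the
interaction. It contains the magnetization derivative of the spin-charge
Drude weight, with a universal coefficient. As a result, Hubbard chains at
large $U$ change carrier sign at a doping of order $t_\parallel/U$ rather than
at quarter filling. We also obtain the zero temperature screening limit for a
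Fermi liquid, and solve a model in which the earlier relation has the wrong
sign.
\end{abstract}
\maketitle

A clean metal responds to a slowly inserted flux $\phi$ with a current
$2D\phi$, where the Drude weight $D$ is fixed by the ground state energy
\cite{kohn}. Zotos, Naef, Long and Prelov\v sek \cite{znlp} proposed that its
variation with the density $n$ also fixes the Hall constant,
\begin{equation}
R_H=-\frac1D\frac{\partial D}{\partial n}.
\label{old}
\end{equation}
They obtained this at $T=0$ in the screening limit, where the frequency
$\omega$ goes to zero before the wavevector $q$. They asked how widely it is
valid, whether it describes correlated chains with small transverse hopping
$t_\perp$, and how temperature and relaxation affect it.

Subsequent work has largely supported (\ref{old}). Prelov\v sek and Zotos
argued that it holds, up to a factor of order one, for a very anisotropic
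Fermi liquid in the transport limit, $q\to0$ first \cite{pz}. Lopatin, Georges
and Giamarchi found the band value of $R_H$ for spinless chains with Galilean
invariance \cite{lgg}, and umklapp corrections were computed perturbatively
in \cite{lbg}. More recently, Citro, Giamarchi and Orignac derived (\ref{old})
by bosonization for interacting two-leg ladders with a single gapless mode
\cite{cgo}, and extended it to multi-leg bosonic ladders \cite{ocg}. An
electronic conductor, however, usually has a gapless spin mode as well, or a
whole Fermi line.

Here we treat both situations. In each of them the low frequency result is
\begin{equation}
R_H=-\frac{\bar\alpha}{2D},
\label{new}
\end{equation}
where $\alpha$ is the current that an excitation carries per unit momentum,
and the bar is an explicit weighted mean over the gapless excitations. We
obtain:
(i) $R_H$ for weakly coupled chains at all $\omega/T$, which for
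$\omega\ll T$ reduces to
\begin{equation}
R_H=-\frac1D\left[w\,\frac{\partial D}{\partial n}
+(1-w)\frac{\partial D_{cs}}{\partial n_s}\right],
\label{main}
\end{equation}
with $D_{cs}$ the spin-charge Drude weight, $n_s=n_\uparrow-n_\downarrow$,
and $w$ a universal function of the Luttinger parameters;
(ii) the value of $w$ when the modes relax among themselves;
(iii) the Hall constant of Hubbard chains, whose sign at large $U$ is opposite
to (\ref{old}) over almost all of $1/2<n<1$;
(iv) the corrected form of (\ref{old}) for a Fermi liquid in the original
limit of \cite{znlp}, with an explicit counterexample to (\ref{old}).
We assume the standard low energy theory of each phase, Luttinger's or
Landau's, and make no expansion in the interaction.

\vspace{0.3cm}
{\it The Hamiltonian}~~We label sites by $l$ along $x$ and by $m$ along $y$:
\begin{align}
H={}&-t_\parallel\sum_{l,m,\sigma}
\big(e^{-i\phi}c^\dagger_{l+1,m,\sigma}c_{l,m,\sigma}+{\rm h.c.}\big)+\hat U
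\nonumber\\
&-t_\perp\sum_{l,m,\sigma}
\big(e^{-i(\theta+Bl)}c^\dagger_{l,m+1,\sigma}c_{l,m,\sigma}
+{\rm h.c.}\big).
\label{ham}
\end{align}
The lattice constants, $\hbar$ and $k_B$ are unity, and the electron charge is
$-1$. The term $\hat U$ is a short range interaction or a periodic potential,
invariant under reflections, time reversal and spin rotations. The Zeeman
coupling does not affect charge transport at first order in $B$ and is omitted.

The phases $\phi,\theta\propto e^{-i\omega t}$ exert forces $\dot\phi$ and
$\dot\theta$. The particle currents $J_x,J_y$ are the averages per site of
$\partial H/\partial\phi$ and $\partial H/\partial\theta$. As in \cite{znlp},
$B$ and $\theta$ may share a modulation $e^{iqy}$, and
\begin{equation}
R_H=\lim_{B\to0}\frac{\dot\theta}{BJ_x}\bigg|_{J_y=0}.
\label{def}
\end{equation}
At low frequency and temperature $J_x=2D\phi$. Thus (\ref{new}) is equivalent
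to the vanishing of $J_y$ at $\dot\theta=-B\bar\alpha\phi$.

\vspace{0.3cm}
{\it The Hall response of coupled chains}~~Let $\hat U$ act within the chains,
and let each chain be a Luttinger liquid with charge and spin velocities
$v_c,v_s$ and charge parameter $K$ \cite{book}. Then $D=Kv_c/\pi$. We put
\begin{equation}
\eta=\tfrac14(K+K^{-1}-2),\qquad \lambda=v_s/v_c ,
\end{equation}
and assume $0<\eta<1/2$, which includes the repulsive Hubbard chain. The
filling is incommensurate, so that at low energy the numbers $N_\pm$ of right
and left movers are separately conserved.

We take $t_\perp\to0$ first. We then let $E=\max(\omega,T)$ become small
compared with the intrinsic energy scale $E_0$ of the chain, at fixed
$\omega/T$. This is the regime above the dimensional crossover.

Consider the bond between chains $m$ and $m+1$, and let
$O=\sum_{l,\sigma}e^{-i(\theta+Bl)}c^\dagger_{l,m+1,\sigma}c_{l,m,\sigma}$.
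Its energy is $-t_\perp(O+O^\dagger)$ and its current is
$it_\perp(O-O^\dagger)$. To lowest order in $t_\perp$, the mean current is
$2t_\perp^2{\rm Re}\int^{t_1}dt_2\langle[O^\dagger(t_1),O(t_2)]\rangle$.
The average factorizes over the two chains, which gives
\begin{gather}
J_y(t_1)=-8t_\perp^2\int_{-\infty}^{t_1}\!dt_2\sum_x
\sin(\theta_1-\theta_2+Bx)\,\im\Pi,
\label{jy}\\
\Pi=\langle c_x(t_1)c_0^\dagger(t_2)\rangle\,
\langle c^\dagger_x(t_1)c_0(t_2)\rangle .
\nonumber
\end{gather}
Here $\theta_i=\theta(t_i)$, and both averages refer to one spin species of a
single chain driven by $\phi(t)$. Only the fields on the bond itself enter.
The result is therefore independent of $q$, and the screening and transport
limits coincide.

We need $\Pi$ to first order in $\phi$. In the low energy theory the flux
couples to operators that are odd under reflection, are spin singlets, and
conserve $N_\pm$. Let $\rho_\pm$ and $s_\pm$ be the chiral parts of
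$n_\uparrow+n_\downarrow$ and $n_\uparrow-n_\downarrow$. Up to total
derivatives, the only such operators of dimension at most two are
$\rho_+-\rho_-$ and the densities of
\begin{equation}
P_c=\frac\pi2\int\! dx\,(\rho_+^2-\rho_-^2),\quad
P_s=\frac\pi2\int\! dx\,(s_+^2-s_-^2).
\label{mom}
\end{equation}
These generate translations of the charge and spin sectors. The remaining
singlet products, such as $\rho_+\rho_-$ and the spin backscattering term, are
even under reflection. For a chain of length $L$ we thus have
\begin{align}
H_{\rm eff}={}&H_{LL}+LD\phi^2\nonumber\\
&+\phi\,[\pi D(N_+-N_-)+\alpha_cP_c+\alpha_sP_s],
\label{heff}
\end{align}
with $H_{LL}$ the Luttinger Hamiltonian. The last term expresses the known
fact that spin excitations carry electric current \cite{nayak}.

Both coefficients follow from the ground state energy density $\epsilon^0$.
Add $\delta N$ particles and a magnetization $N_s=Ln_s$, and apply extra
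fluxes $\delta\phi\pm\phi_s$, of order $1/L$, to the two spin species. These
fluxes can be gauged into the boundary conditions, where they shift
$\rho_+-\rho_-$ by $2\delta\phi/\pi$ and $s_+-s_-$ by $2\phi_s/\pi$.
By (\ref{mom}), $P_c=\delta N\delta\phi$ and $P_s=N_s\phi_s$. The part of the
energy linear in $\phi$ is then
$\phi\,(2DL\delta\phi+\alpha_c\delta N\delta\phi+\alpha_sN_s\phi_s)$.
Comparison with the Taylor expansion of $L\epsilon^0$ yields
\begin{equation}
\alpha_c=2\frac{\partial D}{\partial n},\quad
\alpha_s=2\frac{\partial D_{cs}}{\partial n_s},\quad
D_{cs}=\frac12\frac{\partial^2\epsilon^0}{\partial\phi\,\partial\phi_s},
\label{alpha}
\end{equation}
with the derivatives taken at $n_s\to0$.

The flux also changes the overlap of the lattice electron with the chiral
fields $\psi_r$, $r=\pm$. By reflection symmetry,
\begin{equation}
c_x=\sum_rA_r(\phi)e^{irk_Fx}\psi_r(x),\quad |A_r|^2=Z(1+r\zeta\phi),
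\label{amp}
\end{equation}
which defines a nonuniversal number $\zeta$. The terms $\alpha_c$, $\alpha_s$
and $\zeta$ all change $\Pi$ by a relative amount of order $\phi$. Operators
of higher dimension, or with time derivatives of $\phi$, bring additional
powers of $E/E_0$. The marginally irrelevant spin backscattering commutes with
$P_c$ and $P_s$ and gives corrections that vanish logarithmically.

The three operators in the second line of (\ref{heff}) commute with $H_{LL}$
and with one another, so the driven problem can be solved exactly. The first
gives $\psi_r$ a phase, which cancels between the two factors of $\Pi$. The
other two translate the charge and spin parts of $\psi_r$ by
\begin{equation}
X_\nu=\alpha_\nu\int_{t_2}^{t_1}\phi(t)\,dt,\qquad\nu=c,s .
\end{equation}
Using the thermal Green function of $H_{LL}$ \cite{book}, and writing
$t=t_1-t_2$, we find
\begin{gather}
\Pi=Z^2\sum_r[1+r\zeta(\phi_1+\phi_2)]\,F(rx_c,rx_s,t),
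\label{pi}\\
F=f\Big(t-\frac{x_c}{v_c}\Big)^{1+\eta}
f\Big(t+\frac{x_c}{v_c}\Big)^{\eta}f\Big(t-\frac{x_s}{v_s}\Big),
\nonumber
\end{gather}
where $x_\nu=x-X_\nu$ and $f(t)=\pi T/[i\sinh\pi T(t-i0)]$. Terms that
oscillate with $x$ describe high energy processes and have been dropped.

Linearizing (\ref{jy}) leads to the following moments, all evaluated at
$x_c=x_s=x$:
\begin{gather}
M(t)=\int dx\,F,\qquad M_1(t)=\int dx\,xF,\nonumber\\
M_\nu(t)=-\int dx\,x\,\frac{\partial F}{\partial x_\nu}.
\label{moments}
\end{gather}
An integration by parts shows that $M_c+M_s=M$. To the required order,
$\sum_x\Pi=2Z^2M$ and
\[
\sum_xx\,\Pi=2Z^2[X_cM_c+X_sM_s+\zeta(\phi_1+\phi_2)M_1].
\]
For harmonic fields $\theta_1-\theta_2=\dot\theta_1h(t)$ and
$X_\nu=\alpha_\nu\phi_1h(t)$, with $h(t)=(e^{i\omega t}-1)/i\omega$. We
therefore define
\begin{equation}
{\cal L}[M]=\int_0^\infty dt\,h(t)\,\im M(t).
\end{equation}
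At short times $M,M_\nu\sim t^{-1-2\eta}$ and $M_1\sim t^{-2\eta}$. Hence all
the time integrals converge and scale as $E^{2\eta-1}$. Times $t\lesssim1/E_0$
contribute a vanishing fraction $(E/E_0)^{1-2\eta}$.

Two properties of $F$ simplify these integrals. First, reversing the signs of
all its arguments conjugates it. Second, it is analytic for $-1/T<\im t<0$,
and the shift $t\to t-i/2T$ turns $f(t)$ into $\pi T\sech\pi Tt$. The shifted
function $\tilde F$ is positive and even under reversal of all arguments.
It follows that
\begin{align}
\int_0^\infty\! dt\,\im M_1&=\frac1{2i}\iint dt\,dx\,x\tilde F=0,
\label{kms1}\\
\int_0^\infty\! dt\,t\,\im M&=-\frac1{4T}\iint dt\,dx\,\tilde F .
\label{kms2}
\end{align}
Equation (\ref{kms2}) also holds for $M_\nu$, with $\tilde F$ replaced by
$-x\,\partial\tilde F/\partial x_\nu$. By (\ref{kms1}), the factor
$1+e^{i\omega t}$ that multiplies $M_1$ can be replaced by $i\omega h(t)$.
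The current is therefore
\begin{equation}
J_y=-16t_\perp^2Z^2\,{\cal L}[M]\,(\dot\theta+B\bar\alpha\phi),
\end{equation}
which establishes (\ref{new}) at every $\omega/T$, with
\begin{gather}
\bar\alpha=w\,\alpha_c+(1-w)\,\alpha_s+\zeta V,\nonumber\\
w=\frac{{\cal L}[M_c]}{{\cal L}[M]},\qquad
V=\frac{i\omega{\cal L}[M_1]}{{\cal L}[M]} .
\label{general}
\end{gather}

For $\omega\ll T$ we have $h(t)\to t$ and $V\to0$. The nonuniversal $\zeta$
drops out, and (\ref{alpha}) turns (\ref{general}) into (\ref{main}). To
evaluate $w$ we use (\ref{kms2}), set $x=v_sy$, and measure times in units of
$1/\pi T$. Then $x\,\partial/\partial x_c$ acts as
$\lambda\,\partial/\partial\lambda$, so that
\begin{gather}
w=-\frac{d\ln I}{d\ln\lambda},\label{w}\\
I(\lambda)=\iint\frac{dt\,dy}
{\cosh^{1+\eta}(t-\lambda y)\cosh^\eta(t+\lambda y)\cosh(t-y)} .
\nonumber
\end{gather}
Each hop between chains transfers a momentum $B$ along them, and $w$ is the
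share received by the charge mode.

For $\omega\gg T$ we may use $f=1/it$ in ${\cal L}[M]$, in ${\cal L}[M_c]$ and
in $i\omega{\cal L}[M_1]=\int_0^\infty dt\,e^{i\omega t}\im M_1$. Take
$it=\tau>0$ and wrap the $x$ contour around the cut $x=iv_c\tau y$, $y>1$.
Then $F\,dx$ becomes proportional to
\[
\tau^{-1-2\eta}(y-1)^{-\eta}(y+1)^{-1-\eta}(y+\lambda)^{-1}dy .
\]
Let $\langle\cdot\rangle_y$ denote the average with this weight. The
insertions $-x\,\partial/\partial x_s$ and $x$ become $y/(y+\lambda)$ and
$-v_cty$. Since
$\int_0^\infty e^{i\omega t}t^{-2\eta}dt=2\eta\int_0^\infty h\,t^{-1-2\eta}dt$,
the zero temperature values are
\begin{equation}
w=\Big\langle\frac{\lambda}{y+\lambda}\Big\rangle_y,\qquad
V=-2\eta\,v_c\langle y\rangle_y .
\label{hf}
\end{equation}
Here $0<w<1$, so the spin mode contributes in this limit too.

\vspace{0.3cm}
{\it The weight of the charge mode}~~We need three properties of the low
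frequency weight (\ref{w}).

The first is its limiting behavior. Differentiating under the integral and
using $\int dy\,y\sech(t-y)=\pi t$, we get
$I'(0)=\pi\int dt\,t\tanh t\,\sech^{1+2\eta}t=I(0)/(1+2\eta)$. For large
$\lambda$, the substitution $y\to y/\lambda$ shows that $\lambda I$ is a
smooth positive function of $1/\lambda$. Hence
\begin{equation}
w=\begin{cases}-\lambda/(1+2\eta)+O(\lambda^2),&\lambda\to0,\\
1+O(1/\lambda),&\lambda\to\infty .\end{cases}
\label{limits}
\end{equation}
When the velocities are very different, the slower mode takes all the momentum.

The second is positivity for $\lambda\ge1$. The Fourier transform of
$\sech^d$ is $S_d(k)=2^{d-1}|\Gamma(\frac{d+ik}2)|^2/\Gamma(d)$, which is
positive and decreases with $|k|$. Changing variables to $t\mp\lambda y$ gives
\begin{equation}
(1+\lambda)I=\!\int\!\frac{dk}{2\pi}\,S_{1+\eta}(k)\,
S_1\Big(\frac{2\lambda k}{\lambda+1}\Big)
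S_\eta\Big(\frac{\lambda-1}{\lambda+1}k\Big).
\label{fourier}
\end{equation}
For $\lambda\ge1$ the integrand decreases with $\lambda$, so
$w\ge\lambda/(1+\lambda)>0$.

The third is that $w$ changes sign exactly once. We use Ball's extension of
Busemann's theorem \cite{ball}: if $G$ is an even log-concave function on
$\mathbb R^3$ with finite positive integral, then
${\bf e}\mapsto[\int d^3a\,G({\bf a})\delta({\bf e}\cdot{\bf a})]^{-1}$ is a
norm. For $G=\sech^{1+\eta}a_1\,\sech^\eta a_2\,\sech a_3$ and
${\bf e}=(\lambda+1,\lambda-1,-2\lambda)$, this norm equals $1/I(\lambda)$.
Since ${\bf e}$ is affine in $\lambda$, the function $1/I$ is convex. Its
derivative has the sign of $w$, which is negative near $0$ and positive at $1$.
The derivative cannot vanish on an interval, because (\ref{fourier}) is
analytic for $0<\lambda<1$. There is thus a unique $\lambda_*(\eta)\in(0,1)$
such that
\begin{equation}
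{\rm sign}\,w={\rm sign}\,(\lambda-\lambda_*).
\label{sign}
\end{equation}

In a nonintegrable chain, irrelevant operators exchange momentum among the
bosons at a rate $\Gamma_b\ll T$, and (\ref{w}) applies for
$\Gamma_b\ll\omega\ll T$. Now let $\omega\ll\Gamma_b$, while staying above the
exponentially small relaxation rate of $N_+-N_-$. The bosons then equilibrate
with a common drift velocity $u$ \cite{ma}. By (\ref{heff}), their occupations
are $n_B(v_\nu|k|+\alpha_\nu\phi k-uk)$, with $n_B$ the Bose function, so
\[
\langle P_\nu\rangle/L=\frac{\pi T^2}{3v_\nu^3}\,(u-\alpha_\nu\phi).
\]
The flux conserves $P_c+P_s$, whose mean is zero, and this fixes $u$. A hop
changes the energy by $\dot\theta$ and the momentum by $-B$. Detailed balance
then makes the ratio of forward to backward rates equal to
$e^{(\dot\theta+uB)/T}$, so $J_y$ vanishes at $\dot\theta=-uB$. We recover
(\ref{main}), now with
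\begin{equation}
w=\frac{\lambda^3}{1+\lambda^3}\qquad(\omega\ll\Gamma_b).
\label{hydro}
\end{equation}
Relaxation changes the shape of $w$ but preserves its limits $0$ and $1$.

\vspace{0.3cm}
{\it The Hall response of a Fermi liquid}~~We return to the setting of
\cite{znlp}: $T=0$, finite $t_\perp$, and $\omega\to0$ before $q\to0$. Let the
ground state be a Fermi liquid with a smooth Fermi line, quasiparticle energy
$\varepsilon_p$, velocity ${\bf v}$ and Landau function $f_{pp'}$ \cite{pn}.
Write $\delta_p=\delta(\varepsilon_p-\mu)$, and let $\sum_p$ be the sum per
site over momentum and spin. The quasiparticle current is
${\bf j}={\bf v}+\sum_{p'}f_{pp'}\delta_{p'}{\bf v}'$. The departure from
local equilibrium is
$\delta\bar n_p=\delta n_p+\delta_p\sum_{p'}f_{pp'}\delta n_{p'}$.

The uniform flux displaces the Fermi sea, so that
$\delta\bar n_p=\phi j_x\delta_p$ and $2D=\sum_p\delta_pv_xj_x$. The Lorentz
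term of the Landau-Silin equation,
$B(v_x\partial_{p_y}-v_y\partial_{p_x})\delta\bar n_p$, then equals
$-B\phi\,v_y\alpha_p\delta_p$, where
\begin{equation}
\alpha_p=\frac{\partial j_x}{\partial p_x}
-\frac{v_x}{v_y}\frac{\partial j_x}{\partial p_y}
\label{alphap}
\end{equation}
is $dj_x/dp_x$ taken along the Fermi line. We assume that $v_y$ has only simple
zeros, located on the reflection axes, so that $\alpha_p$ is bounded. At
orders $\theta$ and $B\phi$ the kinetic equation reads
\begin{equation}
-i\omega\,\delta n_p+iqv_y\,\delta\bar n_p
=(\dot\theta+B\phi\,\alpha_p)\,v_y\delta_p .
\label{ls}
\end{equation}

For $\omega\to0$ its solution is
$iq\,\delta\bar n_p=(\dot\theta+B\phi\alpha_p)\delta_p$. By the continuity
equation, $J_y=0$ means $\sum_p\delta n_p=0$. A change of chemical potential
corresponds to $\delta\bar n_p=\delta_p\,\delta\mu$, and $f_{pp'}$ is
symmetric. Therefore
\[
iq\sum_p\delta n_p=\sum_p\frac{\partial n_p}{\partial\mu}\,
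(\dot\theta+B\phi\,\alpha_p),
\]
and the screening limit is given by (\ref{new}) with
\begin{equation}
\bar\alpha=\sum_p\frac{\partial n_p}{\partial n}\,\alpha_p .
\label{fl}
\end{equation}
Setting $q=0$ in (\ref{ls}) instead gives the weight $j_yv_y\delta_p$, which
is the known form of the transport limit \cite{pz,ky}.

To compare (\ref{fl}) with (\ref{old}), write $2D=\oint j_x\,dp_y/2\pi^2$ and
regard $j_x$ and $p_y$ on the Fermi line as functions of $p_x$ and $n$. The
variation of the integral with $n$ is
$\oint(\delta j_x\,dp_y-\delta p_y\,dj_x)$. Its second term gives (\ref{fl}),
so
\begin{equation}
R_H=-\frac1D\frac{\partial D}{\partial n}
+\frac1{2D}\sum_p\delta_p\,v_x
\Big(\frac{\partial j_x}{\partial n}\Big)_{p_x}.
\label{corr}
\end{equation}
Equation (\ref{old}) holds exactly when the last sum vanishes. It does so when
$j_x$ depends on $p_x$ alone, as in a Galilean liquid or a free
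nearest-neighbor band. In \cite{znlp} this term is lost in the final step,
where a stiffness at wavevector $q$ is identified with $D$ as $q\to0$.

\vspace{0.3cm}
{\it Examples}~~We first recover the known cases, and then give two in which
the corrections reverse the sign of $R_H$.

(i) {\it Galilean and spinless chains.} In a Galilean chain of mass $m_0$ we
have $2D=n/m_0$, $2D_{cs}=n_s/m_0$ and $\zeta=0$. Equation (\ref{general})
gives $R_H=-1/n$ at all frequencies, as it must.

For spinless fermions the spin factor of $F$ is absent, and the two remaining
exponents are $2+\eta$ and $\eta$, with $\eta=(K+K^{-1}-2)/2$. The derivation
is otherwise the same, and $w=1$. This establishes (\ref{old}) at
$\omega\ll T$ for interacting lattice chains with $0<\eta<1/2$, without
Galilean invariance. At $\omega\gtrsim T$ the term $\zeta V$ must be added. In
the model of \cite{lgg} the current commutes with the chain Hamiltonian, so
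$\zeta=0$ and $D$ has its band value, and we reproduce the result found there.

(ii) {\it Hubbard chains},
$\hat U=U\sum n_{l,m,\uparrow}n_{l,m,\downarrow}$, with $U>0$ and doping
$\delta=1-n>0$. The quantities $K,v_c,v_s$ are known from the Bethe ansatz
\cite{schulz,efgkk}, so only $\alpha_s$ remains to be found. By (\ref{heff})
it equals $\partial v_s^+/\partial\phi$, where $v_s^+$ is the velocity of the
right-moving spin mode.

Let the charge momenta fill $[-Q+b,Q+b]$ at zero magnetization. The
derivatives $p(k)$ and $g(k)$ of the dressed momentum and energy are the
solutions $\chi$ of
\begin{gather}
\chi(k)=\chi_0(k)+\cos k\int dk'\,R(\sin k-\sin k')\chi(k'),
\label{ba}\\
R(x)=\int\frac{d\kappa}{2\pi}\frac{e^{i\kappa x}}
{1+e^{U|\kappa|/2t_\parallel}},\nonumber
\end{gather}
with $\chi_0=1$ and $\chi_0=2t_\parallel\sin k$ respectively
\cite{efgkk,bel}. The charge velocity is $g/p$ at the edge of the interval.
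The velocity of a spinon of rapidity $\Lambda$ is the ratio of the integrals
of $g$ and $p$ against $\sech\gamma(\Lambda-\sin k)$, where
$\gamma=2\pi t_\parallel/U$. Letting $\Lambda\to\infty$ gives
\[
v_s^+=\int dk\,e^{\gamma\sin k}g\Big/\int dk\,e^{\gamma\sin k}p .
\]

Introduce the solution of the transposed equation,
\[
\xi(k)=e^{\gamma\sin k}+\int_{-Q}^Qdk'\cos k'\,R(\sin k-\sin k')\xi(k'),
\]
and let $\xi_\pm=\xi(\pm Q)$. Differentiating (\ref{ba}) at $b=0$ yields
\[
\partial_b\int dk\,e^{\gamma\sin k}\chi=\xi_+\chi(Q)-\xi_-\chi(-Q).
\]
At $b=0$ the function $p$ is even, $g$ is odd, and
$\int e^{\gamma\sin k}p=\int\xi$. The shift costs an energy density
$v_cp(Q)^2b^2/2\pi$, which must equal $D\phi^2$. Hence
$p(Q)b=\sqrt{2K}\,\phi$, and
\begin{equation}
\alpha_s=\sqrt{2K}\;
\frac{v_c(\xi_++\xi_-)-v_s(\xi_+-\xi_-)}{\int_{-Q}^Q dk\,\xi(k)} .
\label{as}
\end{equation}
With (\ref{main}) and (\ref{w}), this determines the low frequency Hall
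constant for every $U$ and $n$.

For $U\gg t_\parallel$ the kernel $R$ is small, and the equations can be
iterated uniformly in $Q$ up to half filling, $Q=\pi$. With relative errors
$O(t_\parallel/U)$, analytic in $Q$, we find $\xi=1$, $K=1/2$, $\eta=1/8$ and
\[
v_c=2t_\parallel\sin\pi n,\qquad
v_s=\frac{2\pi t_\parallel^2}{U}\Big(1-\frac{\sin2\pi n}{2\pi n}\Big).
\]
Since $\xi_+-\xi_-=O(\gamma\sin Q)$, Eq.~(\ref{as}) reduces to
$\alpha_s=2D/n$. The spin pattern simply moves with the electrons. Hence
\begin{equation}
R_H\simeq-w(\lambda)\,\pi\cot\pi n-\frac{1-w(\lambda)}{n}.
\label{largeu}
\end{equation}

Equation (\ref{old}) would set $w=1$ and predict holes for all $1/2<n<1$. At
fixed density, however, $\lambda\to0$ as $U\to\infty$, and (\ref{limits})
gives
\begin{equation}
R_H\to-1/n\qquad\text{for every }0<n<1 .
\end{equation}
In this limit $T$ is kept below the exchange energy. Near half filling
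$\lambda\simeq t_\parallel/U\delta$, and for $U\to\infty$ at fixed $U\delta$
we obtain
\begin{equation}
\delta\,R_H\to w\Big(\frac{t_\parallel}{U\delta}\Big).
\end{equation}
By (\ref{sign}), the carriers change sign at
$\delta_*\simeq t_\parallel/(\lambda_*U)$, with $\lambda_*$ evaluated at
$\eta=1/8$. The hole value $+1/\delta$ is reached only for
$\delta\ll t_\parallel/U$. At dopings a few times $\delta_*$, the Hall constant
is negative and of order $U/t_\parallel$.

(iii) A {\it doped band insulator} tests (\ref{old}) in the original order of
limits. Take $t_\perp=t_\parallel$ and
$\hat U=\Delta\sum(-1)^{l+m}n_{l,m}$, a one-particle potential of the kind
allowed in \cite{znlp}. The lower band is $-(\epsilon_p^2+\Delta^2)^{1/2}$,
with $\epsilon_p=-2t_\parallel(\cos p_x+\cos p_y)$. For $n<1$ its Fermi line,
$\epsilon_p=\mu_0(n)<0$, does not depend on $\Delta$. On that line
\[
j_x=2t_\parallel z\sin p_x,\qquad z=|\mu_0|/(\mu_0^2+\Delta^2)^{1/2}.
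\]
Thus $D=zD_0$, where $D_0$ is the value at $\Delta=0$. Since $-4D_0$ is the
kinetic energy density, $\partial D_0/\partial n=-\mu_0/4$. The factor $z$ is
constant along the Fermi line, so it cancels between $\bar\alpha$ and $D$:
\begin{equation}
R_H=\frac{\mu_0}{4D_0}<0\qquad\text{for all }\Delta .
\label{ex}
\end{equation}
This tends to zero at half filling. Equation (\ref{old}) contains in addition
$-\partial\ln z/\partial n$. Near half filling $z\propto|\mu_0|$ and
$\delta\propto|\mu_0|\ln(t_\parallel/|\mu_0|)$, so (\ref{old}) diverges as
$+1/\delta$.

One can confirm (\ref{ex}) without the kinetic equation. The staggered sign
$S$ anticommutes with the hopping term for any vector potential. Each lower
band state is therefore $(\cos\beta+S\sin\beta)\psi$ for some angle $\beta$,
with $\psi$ an eigenstate at $\Delta=0$. In the gauge where $\psi$ is a plane
wave along $x$, the quantity $S|\psi|^2$ sums to zero on each row. The row
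densities induced by $B$ and $\phi$ are thus exactly independent of $\Delta$.
The Hall constant is proportional to this induced density divided by
$D\,\partial n/\partial\mu$. That product is also independent of $\Delta$,
because its two factors scale as $z$ and $1/z$.

In conclusion, $\partial D/\partial n$ measures the current carried by the
charge mode, and it determines the Hall constant when that mode takes all the
momentum supplied by the magnetic field. Equations (\ref{main}),
(\ref{general}) and (\ref{corr}) give the result when the momentum is shared
with a spin mode or spread over a Fermi line. They do not conflict with the
ladder results \cite{cgo,ocg}, where a single gapless mode remains. We have not
treated the dimensional crossover, the value of $\zeta$ in specific lattice
models, or processes that relax the total momentum.

\end{document}
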